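\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{paralist}
\usepackage{lmodern}
\usepackage{dsfont}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\coloneqq}{\mathrel{\mathop:}=}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\N}{\mathds{N}}
\newcommand{\R}{\mathds{R}}
\newcommand{\Q}{\mathds{Q}}
\newcommand{\one}{\mathds{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\applied}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Doob's theorem without kernels or invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47D07; Secondary 47B65, 60J35}
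\keywords{Strong Feller semigroups, Doob's theorem, Foguel alternative, asymptotics}

\begin{abstract}
We determine the long-time behavior of bounded, positive, irreducible strong Feller semigroups on the space of bounded measurable functions. We assume neither transition kernels, nor an invariant measure, nor contractivity, nor any regularity in time. Either the semigroup tends to zero on all functions vanishing at infinity, or the adjoint orbits of the point masses converge in total variation to a limit of rank one, or these orbits cycle through infinitely many states indexed by the cosets of a non-measurable subgroup of $\R$. The last case does occur, but not for measurable semigroups and not on connected spaces. We also show that a positive strong Feller operator with a strictly positive invariant measure is automatically given by a kernel. Hence in the Gerlach--Nittka version of Doob's theorem the kernel hypothesis is redundant.
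\end{abstract}
\maketitle

\section{Introduction}

If an irreducible, stochastically continuous Markov semigroup on a Polish space has the strong Feller property and an invariant probability measure, then its transition probabilities converge to that measure. This is Doob's theorem~\cite{doob}. The convergence holds in total variation~\cite{seidler,stettner}; see also~\cite{ks}. Gerlach and Nittka~\cite[Thms~4.6 and~4.10]{gn} used a theorem of Greiner~\cite{greiner} to extend the result to bounded positive strong Feller semigroups $\cT=(T(t))_{t\ge0}$ on $B_b(\Omega)$, where $\Omega$ is second countable. Besides irreducibility, they require that
\begin{enumerate}[(1)]
\item $T(t)'\delta_x$ is a measure for all $x\in\Omega$ and $t>0$,
\item $\cT$ has a finite invariant measure $\mu\neq0$, and
\item $\cT$ is strongly continuous on $L^1(\Omega,\mu)$.
\end{enumerate}
Condition (3) was later removed by Gerlach, Gl\"uck and Kunze~\cite{ggk}, building on~\cite{gg}. Extending~\cite{gerlach}, they also proved that under (1) convergence in total variation is equivalent to the invariant measures separating the fixed functions. These results assume kernels, and they do not describe the semigroup when there are too few invariant measures.

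In this article we drop all three conditions. Our main result, Theorem~\ref{thm:main}, says that a bounded, positive, irreducible strong Feller semigroup which does not tend to zero on the functions vanishing at infinity satisfies
\[
\lim_{t\to\infty}\Vert T(t)'\delta_x-h(x)\mu_{a+t}\Vert=0\quad(x\in\Omega_a,\ a\in\R/G).
\]
Here $G$ is a subgroup of $\R$ of countable index, $(\Omega_a)$ is a partition of $\Omega$ into open sets, $h>0$ is continuous, and the $\mu_a$ are finitely additive measures. If $\cT$ is measurable in time or $\Omega$ is connected, then $G=\R$. In that case we obtain the conclusion of Doob's theorem, and the invariant measure is produced rather than assumed. It is countably additive if (1) holds.

Consequently, every measurable, bounded, positive strong Feller semigroup that is irreducible or contractive converges on the functions vanishing at infinity, see Corollary~\ref{cor:convergence}. Examples show that neither measurability nor the condition ``irreducible or contractive'' can be omitted. If a strictly positive invariant measure is given, then (1) holds automatically (Theorem~\ref{thm:kernel}), and convergence in total variation is equivalent to eventual boundedness (Theorem~\ref{thm:invariant}).

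\bigskip

Let us relate these statements to what is known. For Markov processes the alternative between convergence and escape from compact sets is classical, compare~\cite{seidler,stettner}. On $L^1$ it is called the Foguel alternative. Pich\'or and Rudnicki~\cite{pr} decomposed substochastic $C_0$-semigroups on $L^1$ that have local kernel minorants into countably many stable parts and a part that leaves all compact sets. This is the closest predecessor of our Theorem~\ref{thm:decomposition}, which needs no contractivity, kernels or continuity in time. For a decomposition of power bounded positive operators under a smoothing condition, see~\cite{komornik}. Once (1) is known, the convergence in Theorem~\ref{thm:invariant}(b) can also be derived from~\cite{gg,ggk}, so the new point there is that (1) need not be assumed.

Several ingredients are borrowed. The invariant functional $H$ of Section~\ref{sec:orbits} goes back to Sucheston~\cite{sucheston} and is also used in~\cite[Lem~2.4]{ggk}. The space of asymptotic orbits is an analytic version of the tail boundary of a Markov process, see~\cite{derriennic}. That the divisibility of $\R$ rules out finite cycles was observed by Gerlach and Gl\"uck~\cite{gg}. The Grothendieck and Dunford--Pettis properties were applied to semigroups by Lotz~\cite{lotz}.

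Section~\ref{sec:kernel} treats a single strong Feller operator. In Section~\ref{sec:orbits} we show that the part of an orbit which keeps returning to a point is carried by atoms of the tail boundary. The main results follow in Section~\ref{sec:main}, and Section~\ref{sec:application} applies them to Feynman--Kac semigroups.

\section{Notations}

Throughout, $\Omega$ is a second countable Hausdorff space, and neighborhoods are open. The spaces $B_b(\Omega)$ and $C_b(\Omega)$ consist of the bounded real functions that are Borel measurable and continuous, respectively. A function $f\in B_b(\Omega)$ \emph{vanishes at infinity} if it is a uniform limit of functions in $B_b(\Omega)$ that vanish outside compact sets.

The dual $E\coloneqq B_b(\Omega)'$ is the AL-space of bounded, finitely additive Borel set functions with the total variation norm. We call its elements \emph{charges}, and the countably additive ones \emph{measures}. A positive charge is \emph{strictly positive} if it is positive on all non-empty open sets. We write $\rho\ll\mu$ if $\rho$ lies in the closed ideal generated by $\mu$. If $\mu$ is a measure, this means that $\rho$ is a measure with a density in $L^1(\Omega,\mu)$.

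We use the following facts from~\cite[Ch.~II]{schaefer}. Every AL-space is an $L^1$-space, its closed ideals are projection bands, and its order intervals are weakly compact. Moreover, $B_b(\Omega)$ is a countably order complete AM-space with unit, and thus has the following two properties.
\begin{itemize}
\item \emph{Grothendieck property:} every weak$^*$ convergent sequence in $E$ converges weakly.
\item \emph{Dunford--Pettis property:} if $f_n\to0$ weakly in $B_b(\Omega)$ and $(\rho_n)$ converges weakly in $E$, then $\applied{f_n}{\rho_n}\to0$.
\end{itemize}

\begin{definition}
A bounded operator on $B_b(\Omega)$ is \emph{strong Feller} if its range lies in $C_b(\Omega)$. Let $\cT=(T(t))_{t\ge0}$ be a positive semigroup on $B_b(\Omega)$, with no continuity assumed, and put $S(t)\coloneqq T(t)'$. We call $\cT$
\begin{enumerate}[(a)]
\item \emph{eventually strong Feller} if some $T(t)$, and hence every later one, is strong Feller;
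\item \emph{eventually bounded} if $\limsup_{t\to\infty}\Vert T(t)\Vert<\infty$;
\item \emph{measurable} if $t\mapsto(T(t)f)(x)$ is Lebesgue measurable on some half-line $[t_1,\infty)$ for all $f\in C_b(\Omega)$ and $x\in\Omega$;
\item \emph{irreducible} if for every $x\in\Omega$ and every non-empty open set $W$ there is $t$ such that $T(t)$ is strong Feller and $(T(t)\one_W)(x)>0$.
\end{enumerate}
A charge $\mu$ is \emph{invariant} if $S(t)\mu=\mu$ for all $t\geq0$.
\end{definition}

A stochastically continuous, eventually strong Feller semigroup is measurable, since $t\mapsto(T(t)f)(x)$ is right continuous for large $t$.

\begin{rem}
In~\cite{gn}, irreducibility means that for no closed set $\emptyset\ne F\ne\Omega$ the ideal $\{f:f_{\mid F}=0\}$ is invariant. Suppose that $\Omega$ has more than one point, that $T(t)$ is strong Feller for all $t>0$, and that (1) holds. Then this condition implies ours. Indeed, let $\emptyset\ne W\ne\Omega$ be open and let $F$ be the set where all $T(t)\one_W$, $t>0$, vanish. The complement of $F$ is a countable union of open sets $\{T(t)\one_W>0\}$, and each of them is null for $S(s)\delta_x$ if $x\in F$ and $s>0$. So the ideal belonging to $F$ is invariant. If $F=\Omega$, the ideal belonging to $\Omega\setminus W$ would be invariant. Hence $F=\emptyset$.
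\end{rem}

\section{Kernel representations of strong Feller operators}
\label{sec:kernel}

The strong Feller property enters our arguments mainly through the following lemma.

\begin{lemma}\label{lem:local}
Let $T$ be a positive strong Feller operator. Then $x\mapsto T'\delta_x$ is continuous for the weak topology of $E$. If $0\le\varphi\in E'$ and $\varphi(T'\delta_x)>0$, then there are a neighborhood $V$ of $x$ and $c>0$ such that
\[
c\,\rho(V)\le\varphi\bigl(T'\rho\wedge\rho(V)\,T'\delta_x\bigr)\le\varphi(T'\rho)\quad(\rho\in E_+).
\]
\end{lemma}
\begin{proof}
Let $(\rho_n)$ be positive charges of norm one such that for each neighborhood $V$ of $x$ we have $\rho_n(V)=1$ for large $n$. Since $Tf$ is continuous for every $f$, the sequence $\sigma_n\coloneqq T'\rho_n$ converges to $\sigma\coloneqq T'\delta_x$ in the weak$^*$ topology. By the Grothendieck property it converges weakly. Taking point masses, we obtain the first assertion.

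Assume that the second assertion fails. Restricting the violating charges to the sets of a decreasing neighborhood base and normalizing them, we find a sequence as above with $\varphi(\sigma_n\wedge\sigma)\to0$. Let $Q$ be the projection onto the band generated by $\sigma$. Then $Q\sigma_n\to\sigma$ weakly, so this sequence is uniformly integrable, i.e.,
\[
\eps_k\coloneqq\sup_n\Vert(Q\sigma_n-k\sigma)^+\Vert\to0\quad(k\to\infty).
\]
For $k\ge1$ we have $Q\sigma_n\le k(\sigma_n\wedge\sigma)+(Q\sigma_n-k\sigma)^+$. Hence $\varphi(\sigma)=\lim_n\varphi(Q\sigma_n)\le\Vert\varphi\Vert\eps_k$ for all $k$, contradicting $\varphi(\sigma)>0$.
\end{proof}

\begin{theorem}\label{thm:kernel}
Let $T$ be a positive strong Feller operator and $\mu$ a strictly positive charge with $T'\mu\ll\mu$. Then $T'\delta_x\ll\mu$ for all $x\in\Omega$. In particular, if $\mu$ is a measure, then for every $x$ there is $k_x\in L^1(\Omega,\mu)$ such that
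\[
(Tf)(x)=\int_\Omega k_xf\dx\mu\quad(f\in B_b(\Omega)).
\]
\end{theorem}
\begin{proof}
Let $\varphi(\rho)$ be the value at $\Omega$ of the component of $\rho$ that is disjoint from $\mu$. If $\varphi(T'\delta_x)>0$, then Lemma~\ref{lem:local} gives $0<c\mu(V)\le\varphi(T'\mu)=0$, which is absurd.
\end{proof}

Thus the six conditions that are shown to be equivalent in~\cite[Thm~3.4]{gn} are always satisfied under the hypotheses of that theorem.

\section{Asymptotic orbits}
\label{sec:orbits}

In this section $\cT$ is positive, eventually bounded and eventually strong Feller. We fix $\tau>0$ and $M\ge1$ such that $T(t)$ is strong Feller and $\Vert T(t)\Vert\le M$ for all $t\ge\tau$.

Let $L$ be a translation invariant mean on the bounded functions on $[\tau,\infty)$, and put
\[
H(\rho)\coloneqq L\bigl(t\mapsto\applied{T(t)\one}{\rho}\bigr),\qquad\Vert\rho\Vert_H\coloneqq H(|\rho|)\quad(\rho\in E).
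\]
Then $H$ is positive and $H\circ S(t)=H$, so each $S(t)$ is contractive for the seminorm $\Vert\cdot\Vert_H$. Since $\Vert S(t+r)\rho\Vert\le M\applied{T(t)\one}{|\rho|}$ for $r\ge\tau$, we have
\begin{equation}\label{eq:H}
\Vert\rho\Vert_H\le M\Vert\rho\Vert\quad\text{and}\quad\limsup_{r\to\infty}\Vert S(r)\rho\Vert\le M\Vert\rho\Vert_H.
\end{equation}
The function $h(x)\coloneqq H(\delta_x)=H(S(\tau)\delta_x)$ is continuous by Lemma~\ref{lem:local}. By~\eqref{eq:H},
\[
Y\coloneqq\{h>0\}=\{x\in\Omega:(T(t)\one)(x)\not\to0\text{ as }t\to\infty\}.
\]
Again by Lemma~\ref{lem:local}, every $x\in Y$ has a neighborhood $V$ such that, for some $c>0$,
\begin{equation}\label{eq:small}
c\,\rho(V)\le H\bigl(S(\tau)\rho\wedge\rho(V)S(\tau)\delta_x\bigr)\le H(\rho)\quad(\rho\in E_+).
\end{equation}
We call such a neighborhood of $x$ \emph{small}. Every neighborhood of $x$ contained in a small one is small.

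\begin{definition}
A family $z=(z_t)_{t\ge0}$ in $E$ is an \emph{asymptotic orbit} if
\[
d_z(t)\coloneqq\sup_{r\ge0}\Vert z_{t+r}-S(r)z_t\Vert_H\to0\quad(t\to\infty).
\]
Then $\Vert z_{t+r}\Vert_H\le\Vert z_t\Vert_H+d_z(t)$, so $\Vert z\Vert\coloneqq\lim_t\Vert z_t\Vert_H$ exists. We denote by $Z$ the space of asymptotic orbits modulo those with $\Vert z\Vert=0$.
\end{definition}

\begin{lemma}
With the pointwise lattice operations, $Z$ is an AL-space.
\end{lemma}
\begin{proof}
Let $z$ be an asymptotic orbit. Since $|S(r)z_t|\le S(r)|z_t|$,
\begin{align*}
\bigl\Vert|z_{t+r}|-S(r)|z_t|\bigr\Vert_H&\le d_z(t)+H\bigl(S(r)|z_t|-|S(r)z_t|\bigr)\\
&\le2d_z(t)+\Vert z_t\Vert_H-\Vert z_{t+r}\Vert_H.
\end{align*}
This tends to $0$ uniformly in $r$, so $(|z_t|)$ is an asymptotic orbit. Thus $Z$ is a normed vector lattice, and its norm is additive on the positive cone.

For completeness, let $\Vert z^{n+1}-z^n\Vert<2^{-n}$. Choose $t_n\uparrow\infty$ such that $\Vert z^{n+1}_t-z^n_t\Vert_H<2^{-n}$ for $t\ge t_n$, and put $z_t\coloneqq z^n_t$ for $t_n\le t<t_{n+1}$ and $z_t\coloneqq0$ for $t<t_1$. Then $\Vert z_t-z_t^n\Vert_H\le2^{1-n}$ for $t\ge t_n$. Hence $z$ is an asymptotic orbit and $z^n\to z$.
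\end{proof}

The shifts $(U(r)z)_t\coloneqq z_{t+r}$, $r\in\R$, where $z_s\coloneqq0$ for $s<0$, form a group of isometric lattice isomorphisms of $Z$. The positive operator $J\colon E\to Z$, $J\rho\coloneqq(S(t)\rho)_{t\ge0}$, satisfies $JS(t)=U(t)J$, and $\Vert J\rho\Vert=H(\rho)$ for $\rho\ge0$. By the definition of $d_z$, and by~\eqref{eq:H} applied to $S(r)\rho$ with $r\to\infty$,
\begin{equation}\label{eq:J}
\lim_{t\to\infty}\Vert Jz_t-U(t)z\Vert=0\quad\text{and}\quad\limsup_{t\to\infty}\Vert S(t)\rho\Vert\le M\Vert J\rho\Vert.
\end{equation}

For a closed ideal $I\subset Z$ let $\varphi_I\in E'$ be the functional that assigns to $\rho\ge0$ the norm of the component of $J\rho$ in $I$. Then $0\le\varphi_I\le H$ and $\varphi_{U(t)I}\circ S(t)=\varphi_I$.

By an \emph{atom} we mean a positive atom of $Z$ of norm one. An element of $Z$ is \emph{diffuse} if it is disjoint from all atoms. The group $\R$ acts on the atoms by $t\cdot a\coloneqq U(t)a$. We write $G_a$ for the stabilizer of $a$, which depends only on the orbit $\R\cdot a$. Finally, let $g_a\coloneqq\varphi_{\operatorname{span}\{a\}}$ and $e_a(x)\coloneqq g_a(\delta_x)$. Then
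\[
g_{t\cdot a}\circ S(t)=g_a,\qquad\sum_ag_a(\rho)\le H(\rho)\quad(\rho\geq0),\qquad\sum_ae_a\le h\le M.
\]

\begin{lemma}\label{lem:ideal}
Let $I\subset Z$ be a closed ideal.
\begin{enumerate}[(a)]
\item The function $x\mapsto\varphi_I(\delta_x)$ is continuous. If it is positive at $x$, then $x\in Y$ and there are a neighborhood $V$ of $x$ and $\eps>0$ such that $\eps\rho(V)\le\varphi_I(\rho)$ for all $\rho\in E_+$.
\item If $z\in Z$ is disjoint from $U(t)I$ for all $t\in\R$, then $\varphi_I(|z_t|)\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), apply Lemma~\ref{lem:local} to $T(\tau)$ and $\varphi_{U(\tau)I}$. For (b), note that $U(t)|z|$ is disjoint from $I$ and that $\Vert J|z_t|-U(t)|z|\Vert\to0$ by~\eqref{eq:J}.
\end{proof}

We say that $z\in Z$ \emph{accumulates} at $x\in Y$ if $\limsup_t|z_t|(V)>0$ for every neighborhood $V$ of $x$. It suffices to consider small $V$, and for these
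\begin{equation}\label{eq:seminorm}
\limsup_{t\to\infty}|z_t|(V)\le\Vert z\Vert/c
\end{equation}
by~\eqref{eq:small}. So the definition does not depend on the representative of $z$. The next lemma is the key step.

\begin{lemma}\label{lem:diffuse}
A diffuse element $z\in Z_+$ does not accumulate at any $x\in Y$.
\end{lemma}
\begin{proof}
Let $V$ and $c$ be as in~\eqref{eq:small}, let $\lambda\coloneqq S(\tau)\delta_x$, and fix $\eta>0$. As $z$ is diffuse, we can write $z=z^1+\dots+z^k$ with pairwise disjoint $z^i\ge0$ of norm at most $\eta$. Choose positive representatives, let $z_t=\sum_iz^i_t$, and put
\[
v^i_t\coloneqq S(\tau)z_t^i\wedge z_t^i(V)\lambda.
\]
By~\eqref{eq:small} we have $c\,z_t^i(V)\le H(v_t^i)$, and $v^i_t\le(2\eta/c)\lambda$ for large $t$. For $i\ne j$,
\[
H(v^i_t\wedge v_t^j)\le H(z^i_{t+\tau}\wedge z^j_{t+\tau})+d_{z^i}(t)+d_{z^j}(t)\to\Vert z^i\wedge z^j\Vert=0.
\]
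Since $\sum_iv^i_t\le\sup_iv^i_t+\sum_{i<j}v_t^i\wedge v_t^j$, it follows that
\[
c\limsup_{t\to\infty}z_t(V)\le\limsup_{t\to\infty}\sum_iH(v^i_t)\le\frac{2\eta}{c}H(\lambda).
\]
As $\eta$ is arbitrary, $z_t(V)\to0$.
\end{proof}

From now on, $A$ denotes the set of atoms that accumulate at some point of $Y$. It is invariant under the action of $\R$.

\begin{lemma}\label{lem:periodic}
Let $a\in A$. Then $G_a\ne\{0\}$, and there is a unique $\mu_a\in E_+$ such that $J\mu_a=a$ and $S(r)\mu_a=\mu_a$ for all $0\le r\in G_a$. Moreover, $\Vert\mu_a\Vert\le M$ and $S(t)\mu_a=\mu_{t\cdot a}$ for $t\ge0$.
\end{lemma}
\begin{proof}
Let $a$ accumulate at $x$. We first prove the following claim.

\smallskip
\emph{Let $(z_t)$ be a positive representative of $\gamma a'$, where $\gamma>0$ and $a'\in\R\cdot a$. Then there are $t_n\to\infty$, an atom $b$ with $t_n\cdot a'=b$ for all $n$, and charges $0\le w_n\le z_{t_n}$ that converge weakly to some $w$ for which $Jw$ is a non-zero multiple of $b$.}
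\smallskip

Let $V$ and $c$ be as in~\eqref{eq:small} and put $\lambda\coloneqq(2\gamma/c)S(\tau)\delta_x$. For large $t$ we have $z_t(V)\le2\gamma/c$ and hence $c\,z_t(V)\le H(z_{t+\tau}\wedge\lambda)+d_z(t)$. Since $z$ accumulates at $x$, there are $\eps>0$ and $t_n\to\infty$ such that $w_n\coloneqq z_{t_n}\wedge\lambda$ satisfies $H(w_n)\ge\eps$. By $0\le Jw_n\le Jz_{t_n}$ and~\eqref{eq:J}, the component of $Jw_n$ disjoint from $t_n\cdot a'$ tends to $0$. Therefore
\[
g_{t_n\cdot a'}(\lambda)\ge g_{t_n\cdot a'}(w_n)\ge\eps/2
\]
for large $n$. As $\sum_bg_b(\lambda)<\infty$, the sequence $(t_n\cdot a')$ takes only finitely many values. After passing to a subsequence, it is constant and $(w_n)\subset[0,\lambda]$ converges weakly to some $w$. Then $H(w)\ge\eps$ and $Jw$ is a multiple of $b=t_n\cdot a'$. This proves the claim.

Applying the claim to $a$, we see that $G\coloneqq G_a$ contains the numbers $t_n-t_1$ and is thus unbounded. We also obtain $w\geq0$ such that $Jw$ is a non-zero multiple of an atom in $\R\cdot a$. Now apply the claim to $(S(t)w)_{t\geq0}$. This gives $r_n\to\infty$ and $0\le w'_n\le S(r_n)w$ with $w_n'\to w'$ weakly and $Jw'=\gamma'b'$, where $\gamma'>0$ and $b'\in\R\cdot a$.

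Let $0\le r\in G$. Then $J(S(r)w-w)=0$, so $\Vert S(r_n)(S(r)w-w)\Vert\to0$ by~\eqref{eq:J}. Fix a weak$^*$ cluster point $\nu$ of the eventually bounded sequence $(S(r_n)w)$. Then $\nu\ge w'$, and $S(r)\nu=\nu$ because $S(r)$ is weak$^*$ continuous. Hence $S(r)w'\in[0,\nu]$ for all $0\le r\in G$, and there are $s_n\in G$ with $s_n\to\infty$ such that $S(s_n)w'$ converges weakly to some $\mu$. We have $J\mu=\gamma'b'$. Also $S(r)\mu=\mu$ for $0\le r\in G$, since $S(s_n)(S(r)w'-w')\to0$ by~\eqref{eq:J}. As $G$ is unbounded, there is $t\ge0$ with $t\cdot b'=a$, and $\mu_a\coloneqq S(t)\mu/\gamma'$ has the required properties.

A charge $\rho$ that is fixed by $S(r)$ for arbitrarily large $r$ satisfies $\Vert\rho\Vert\le M\Vert J\rho\Vert$ by~\eqref{eq:J}. This gives the norm bound and uniqueness, and uniqueness gives $S(t)\mu_a=\mu_{t\cdot a}$.
\end{proof}

\begin{lemma}\label{lem:test}
Let $a\in A$.
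\begin{enumerate}[(a)]
\item There are $b\in\R\cdot a$ and $x\in Y$ such that $\mu_b(W)>0$ for every neighborhood $W$ of $x$.
\item There is $0\le f_a\in C_b(\Omega)$ such that $\applied{f_a}{\mu_a}>0$ and $\applied{f_a}{\rho}\le g_a(\rho)$ for all $\rho\in E_+$.
\end{enumerate}
Moreover, $A$ is countable.
\end{lemma}
\begin{proof}
Let $a$ accumulate at $x$, and let $V$ and $c$ be as in~\eqref{eq:small}. Since $(\mu_{t\cdot a})_{t\ge0}$ represents $a$, every neighborhood of $x$ has positive mass for some $\mu_b$ with $b\in\R\cdot a$. Suppose that $m\coloneqq\mu_b(V)>0$, and let $v\coloneqq\mu_{\tau\cdot b}\wedge mS(\tau)\delta_x$. Then $Jv$ is a multiple of $\tau\cdot b$, so
\[
cm\le H(v)=g_{\tau\cdot b}(v)\le m\,g_{\tau\cdot b}(S(\tau)\delta_x)=m\,e_b(x).
\]
Thus $e_b(x)\ge c$, which is possible for only finitely many $b$. One of these finitely many $b$ must satisfy (a).

For this $b$, Lemma~\ref{lem:ideal} yields a neighborhood $W$ of $x$ and $\eps>0$ with $\eps\rho(W)\le g_b(\rho)$ for $\rho\ge0$. Choose $s\ge\tau$ with $s\cdot a=b$ and put $f_a\coloneqq\eps T(s)\one_W$. Then $\applied{f_a}{\mu_a}=\eps\mu_b(W)>0$ and $\applied{f_a}{\rho}\le g_b(S(s)\rho)=g_a(\rho)$, which proves (b).

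Fix a countable dense set $D\subset\Omega$. Each $e_a\ge f_a$, $a\in A$, is positive at some point of $D$, and at each point only countably many $e_a$ are positive. So $A$ is countable.
\end{proof}

\section{Main results}
\label{sec:main}

We keep the notation of Section~\ref{sec:orbits} and begin with a decomposition that requires no irreducibility.

\begin{theorem}\label{thm:decomposition}
Let $\cT$ be positive, eventually bounded and eventually strong Feller. Then
\[
P\rho\coloneqq\sum_{a\in A}g_a(\rho)\mu_a
\]
defines a positive projection on $E$ with $PS(t)\rho=S(t)P\rho=\sum_{a\in A}g_a(\rho)\mu_{t\cdot a}$, and
\[
\lim_{t\to\infty}|S(t)\rho-S(t)P\rho|(K)=0
\]
for all $\rho\in E$ and all compact $K\subset Y$. If $\cT$ is measurable, then every $\mu_a$ is invariant.
\end{theorem}
\begin{proof}
The algebraic assertions follow from Lemma~\ref{lem:periodic}. Let $Z_1$ be the closed span of $A$ and $Z_0$ its disjoint complement. Then $JP\rho$ is the component of $J\rho$ in $Z_1$, so $J(\rho-P\rho)\in Z_0$.

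A compact set $K\subset Y$ is covered by finitely many small neighborhoods. By~\eqref{eq:seminorm}, the set $\{z\in Z:|z_t|(K)\to0\}$ is therefore a closed ideal. By compactness it contains every $z$ that accumulates at no point of $K$. So it contains the atoms outside $A$ and, by Lemma~\ref{lem:diffuse}, the diffuse elements. Hence it contains $Z_0$, and the limit relation follows.

Now let $\cT$ be measurable and $a\in A$. For $\rho\in E$, Lemmas~\ref{lem:test} and~\ref{lem:ideal}(b) give
\[
|\applied{f_a}{S(t)(\rho-P\rho)}|\le g_a(|S(t)(\rho-P\rho)|)\to0.
\]
Moreover, $0\le\applied{f_a}{\mu_b}\le g_a(\mu_b)=0$ for $b\ne a$. Choosing $r_n\in G_a$ with $r_n\to\infty$, we obtain
\[
\lim_{n\to\infty}(T(t+r_n)f_a)(x)=\applied{f_a}{\mu_a}\,e_{(-t)\cdot a}(x)\quad(t\in\R,\ x\in\Omega).
\]
Thus the sets $\{t\in\R:e_{(-t)\cdot a}(x)>1/n\}$ are measurable. Each of them is a finite union of cosets of $G_a$, because $\sum_be_b(x)\le M$. As $x$ runs through a countable dense set and $n$ through $\N$, they cover $\R$. So one of them has positive Lebesgue measure, and by Steinhaus' theorem its difference set contains an interval $(-\eta,\eta)$. This interval is then covered by finitely many, say $k$, cosets of $G_a$. If $|s|<\eta/k$, two of the numbers $0,s,\dots,ks$ lie in the same coset, whence $k!\,s\in G_a$. So $G_a$ contains an interval, and $G_a=\R$.
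\end{proof}

We note for later use that, by~\eqref{eq:J},
\begin{equation}\label{eq:norm}
\lim_{t\to\infty}\Vert S(t)\rho-S(t)P\rho\Vert=0\quad\text{whenever }J\rho\in Z_1.
\end{equation}

\begin{lemma}\label{lem:aux}
Let $\cT$ be as in Theorem~\ref{thm:decomposition}.
\begin{enumerate}[(a)]
\item If $f\in B_b(\Omega)$ and $\applied{T(t)f}{\rho}$ converges for all $\rho\in E$, then $T(t)f$ converges uniformly on compact sets.
\item If $\cT$ is irreducible, then either $Y=\Omega$, or $T(t)\one\to0$ uniformly on compact sets.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise there are $s_n,t_n\to\infty$ and $x_n\to x$ such that
\[
\applied{T(s_n)f-T(t_n)f}{S(\tau)\delta_{x_n}}\not\to0.
\]
The first entry tends weakly to $0$, and the second converges weakly by Lemma~\ref{lem:local}. This contradicts the Dunford--Pettis property.

(b) If $Y\ne\emptyset$, let $V$ be a small neighborhood of one of its points. Then $h(x)=H(S(t)\delta_x)\ge c\,(T(t)\one_V)(x)$ for all $x$ and $t$, so $Y=\Omega$. If $Y=\emptyset$, then $T(t)\one\to0$ pointwise. The convergence is locally uniform, since $T(t)\one$ is continuous and $T(t+r)\one\le MT(t)\one$ for $t,r\ge\tau$.
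\end{proof}

We first treat the case where an invariant measure is given.

\begin{theorem}\label{thm:invariant}
Let $\cT$ be a positive, eventually strong Feller semigroup with a strictly positive invariant charge $\mu$.
\begin{enumerate}[(a)]
\item If $\cT$ is eventually bounded, then $S(t)\delta_x$ converges in norm for every $x\in\Omega$.
\item Suppose that $\mu$ is a measure. Then $S(t)\nu$ converges in norm for every measure $\nu$ if and only if $\cT$ is eventually bounded. In this case the convergence in (a) is uniform for $x$ in compact sets.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Fix $x\in\Omega$. Let $I\subset Z$ be a closed, shift invariant ideal with $\varphi_I(\delta_x)>0$. We claim that the component $y$ of $J\mu$ in $I$ accumulates at $x$. Indeed, $J\mu-y$ is represented by $(\mu-y_t)$ and is disjoint from $I$. By Lemma~\ref{lem:ideal} there is a neighborhood $V$ of $x$ with $|\mu-y_t|(V)\to0$. So $y_t(W)\to\mu(W)>0$ for each neighborhood $W\subset V$ of $x$, as claimed.

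Applied to the ideal of diffuse elements, the claim and Lemma~\ref{lem:diffuse} show that $J\delta_x$ has no diffuse component. Now let $a$ be any atom with $e_a(x)>0$. Then $g_a(\mu)>0$ by Lemma~\ref{lem:ideal}(a). The summable family $(g_b(\mu))_b$ is constant on $\R\cdot a$, so this orbit is finite. Hence $G_a$ has finite index $k$ and contains $k\R=\R$. The claim, applied to $I=\operatorname{span}\{a\}$, now shows that $a\in A$. Thus $J\delta_x\in Z_1$ and $P\delta_x$ is invariant. By~\eqref{eq:norm}, $S(t)\delta_x\to P\delta_x$.

(b) The norm of $S(t)$ on the space of measures equals $\Vert T(t)\Vert$. So convergence implies eventual boundedness, by the uniform boundedness principle along sequences $t_n\to\infty$.

Conversely, let $\cT$ be eventually bounded. For a measure $\nu$ and $s,t\ge\tau$,
\[
\Vert S(t)\nu-S(s)\nu\Vert\le\int_\Omega\Vert S(t)\delta_x-S(s)\delta_x\Vert\dx|\nu|(x),
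\]
where the integrand is bounded and lower semicontinuous. By (a) and dominated convergence, $S(t)\nu$ converges.

By Theorem~\ref{thm:kernel}, each $S(\tau)\delta_x$ has a density with respect to the invariant measure $\mu$. For a positive strong Feller operator $T$ with this property, $\{T^2f:|f|\le1\}$ is equicontinuous~\cite[Prop~3.3]{gn}. Thus $x\mapsto S(2\tau)\delta_x$ is norm continuous and maps compact sets to norm compact sets. On these, the pointwise convergence of the eventually bounded family $(S(t))$ is uniform.
\end{proof}

\begin{rem}
Theorem~\ref{thm:invariant} contains \cite[Thms~4.6 and~4.10]{gn} with conditions (1) and (3) deleted. By~\cite[Prop~4.3]{gn}, the remaining hypotheses imply that $\mu$ is strictly positive and that $\cT$ is irreducible on $L^1(\Omega,\mu)$. By Theorems~\ref{thm:kernel} and~\ref{thm:invariant}, $\lim_tT(t)f$ is a continuous fixed point with the same $\mu$-integral as $f$. The fixed space is one-dimensional by~\cite[Lem~4.4]{gn}. So the limit equals $\int_\Omega f\dx\mu\;e$, where $e$ is the fixed point with integral one.
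\end{rem}

We now come to the main result, in which nothing is assumed about kernels, invariant measures or the dependence on time.

\begin{theorem}\label{thm:main}
Let $\cT$ be a positive, eventually bounded, eventually strong Feller and irreducible semigroup on $B_b(\Omega)$. Then at least one of the following assertions holds.
\begin{enumerate}[(i)]
\item $T(t)f\to0$ uniformly on compact sets for every $f$ vanishing at infinity.
\item There are a subgroup $G\subset\R$ of countable index, a partition $(\Omega_a)_{a\in\R/G}$ of $\Omega$ into non-empty open sets, linearly independent positive charges $(\mu_a)_{a\in\R/G}$ with $S(t)\mu_a=\mu_{a+t}$, and an everywhere positive $h\in C_b(\Omega)$ such that
\[
\lim_{t\to\infty}\Vert S(t)\delta_x-h(x)\mu_{a+t}\Vert=0\quad(x\in\Omega_a).
\]
\end{enumerate}
If $\cT$ is measurable or $\Omega$ has finitely many connected components, then $G=\R$ in (ii). Thus $S(t)\delta_x\to h(x)\mu$ in norm for a strictly positive invariant charge $\mu$ of norm one.

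If $G=\R$ and, for some $t_0>0$, every $S(t_0)\delta_x$ is a measure, then $\mu$ is a measure, $h$ is a fixed point of $\cT$, and
\[
\lim_{t\to\infty}\Vert S(t)\nu-\applied{h}{\nu}\mu\Vert=0
\]
for every measure $\nu$, uniformly for $\nu=\delta_x$ with $x$ in a compact set.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:aux}(b) we may assume that $Y=\Omega$. If $A=\emptyset$, then $P=0$. In this case Theorem~\ref{thm:decomposition} and Lemma~\ref{lem:aux}(a) give (i) for functions vanishing outside a compact set, and the general case follows by uniform approximation.

So let $A\ne\emptyset$, and let $O\subset A$ be an orbit. By Lemma~\ref{lem:test}(a) there are $b\in O$ and $x_0$ such that $\mu_b$ is positive on all neighborhoods of $x_0$. Let $W\ne\emptyset$ be open. For some $t$ the function $T(t)\one_W$ is continuous and positive at $x_0$, whence $\mu_{t\cdot b}(W)=\applied{T(t)\one_W}{\mu_b}>0$. Therefore
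\[
\mu\coloneqq\sum_{a\in O}\alpha_a\mu_a,\quad\text{where }\alpha_a>0\text{ and }\sum_{a\in O}\alpha_a=1,
\]
is strictly positive. Since $S(\tau)\mu\ll\mu$, Theorem~\ref{thm:kernel} shows that $S(\tau)\delta_x\ll\mu$ for all $x$. Hence $U(\tau)J\delta_x$, and with it $J\delta_x$, lies in the closed span of $O$. This means that
\[
J\delta_x=\sum_{a\in O}e_a(x)\,a\quad\text{and}\quad\sum_{a\in O}e_a(x)=h(x)>0.
\]

Suppose that $e_a(x)>0$ and $e_{a'}(x)>0$. By Lemma~\ref{lem:ideal}(a) there are a neighborhood $V$ of $x$ and $\eps>0$ such that $\eps\rho(V)\le\min\{g_a(\rho),g_{a'}(\rho)\}$ for $\rho\ge0$. Some $b\in O$ satisfies $\mu_b(V)>0$. Then $g_a(\mu_b)>0$ and $g_{a'}(\mu_b)>0$, so $a=b=a'$.

Thus the open sets $\Omega_a\coloneqq\{e_a>0\}$, $a\in O$, form a partition of $\Omega$, and they are non-empty by Lemma~\ref{lem:test}(b). For $x\in\Omega_a$ we have $J\delta_x=h(x)a$. Identify $O$ with $\R/G$, where $G$ is the stabilizer of its points. Then (ii) follows from~\eqref{eq:norm}, and the $\mu_a$ are linearly independent because $J\mu_a=a$.

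If $\cT$ is measurable, then $G=\R$ by Theorem~\ref{thm:decomposition}. If $\Omega$ has finitely many components, then $G$ has finite index, so again $G=\R$. In this case $\mu$ is invariant and $\Vert\mu\Vert=H(\mu)=1$.

Finally, suppose in addition that every $S(t_0)\delta_x$ is a measure. By monotone convergence $S(t_0)$ maps measures to measures, so $\mu=\lim_nS(nt_0)\delta_x/h(x)$ is a measure. Theorem~\ref{thm:invariant}(b) now gives the asserted convergence, the limit being identified by dominated convergence. For $s\ge\tau$ each $S(s)\delta_x$ is a measure by Theorem~\ref{thm:kernel}. Since $h=\lim_tT(t)\one$ pointwise and boundedly, $T(s)h=h$ for these $s$, and hence for all $s\geq0$.
\end{proof}

\begin{cor}\label{cor:convergence}
Let $\cT$ be positive, eventually bounded, eventually strong Feller and measurable. If $f\in B_b(\Omega)$ vanishes outside a compact subset of $Y$, then $T(t)f$ converges uniformly on compact sets. If $\cT$ is irreducible or contractive, the same is true for every $f$ vanishing at infinity.
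\end{cor}
\begin{proof}
By Theorem~\ref{thm:decomposition}, $\applied{T(t)f}{\rho}\to\applied{f}{P\rho}$ for all $\rho\in E$, so the first assertion follows from Lemma~\ref{lem:aux}(a). If $Y=\Omega$, it extends to functions vanishing at infinity by uniform approximation. Together with Lemma~\ref{lem:aux}(b), this settles the irreducible case.

If $\cT$ is contractive, adjoin an isolated point $\partial$ to $\Omega$. Define $(\tilde T(t)f)(\partial)\coloneqq f(\partial)$ and
\[
\tilde T(t)f\coloneqq T(t)(f_{\mid\Omega})+f(\partial)(\one-T(t)\one)\quad\text{on }\Omega.
\]
This semigroup satisfies the same hypotheses and fixes $\one$, so its set $Y$ is the whole space.
\end{proof}

We conclude this section by showing that the hypotheses are needed.

\begin{rem}
Measurability cannot be dropped, and the case $G\ne\R$ occurs. The following example is adapted from~\cite[Ex~2.3]{gg}. Let $\Omega=\Q$ be discrete, let $\pi\colon\R\to\Q$ be additive and surjective, and put $(T(t)f)(x)\coloneqq f(x+\pi(t))$. This semigroup is Markovian, strong Feller and irreducible. However, $(T(t)\one_{\{0\}})(0)$ takes both values $0$ and $1$ for arbitrarily large $t$. Here (ii) holds with $G=\ker\pi$. By Steinhaus' theorem, every proper subgroup of $\R$ of countable index is non-measurable.
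\end{rem}

\begin{rem}
The condition ``irreducible or contractive'' in Corollary~\ref{cor:convergence} cannot be dropped, even for bounded, norm continuous semigroups of kernel operators. Let $\Omega=\N_0\cup\{\partial\}$ be discrete and let $\beta$ be the indicator function of $\bigcup_{k\ge0}[4^{2k},4^{2k+1})$. Consider the bounded generator
\[
(Bf)(n)\coloneqq f(n+1)-f(n)+\beta(n)f(\partial),\qquad(Bf)(\partial)\coloneqq-f(\partial).
\]
If $(N_t)$ is a standard Poisson process, then $(T(t)f)(\partial)=e^{-t}f(\partial)$ and
\[
(T(t)f)(n)=\mathds{E}f(n+N_t)+f(\partial)\int_0^te^{-s}\,\mathds{E}\beta(n+N_{t-s})\dx s.
\]
So $\cT$ is positive and strong Feller with $\Vert T(t)\Vert\le2$. By the law of large numbers, $(T(2\cdot4^j)\one_{\{\partial\}})(0)$ tends to $1$ along even $j$ and to $0$ along odd $j$. Note that $\partial\notin Y$.

Neither can the corollary be extended to all $f\in B_b(\Omega)$, as the heat semigroup on $\R$ shows, see~\cite[Rem~4.8]{gn}.
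\end{rem}

\begin{rem}
Charges cannot be avoided in Theorem~\ref{thm:main}. Let $(q_n)_{n\geq1}$ be dense in $\Omega=[0,1]$, and let $\rho_n$ be the $\{0,1\}$-valued charge given by a free ultrafilter on a sequence of distinct points converging to $q_n$. Put $\mu\coloneqq\sum_n2^{-n}\rho_n$ and $T(t)f\coloneqq\applied{f}{\mu}\one$ for $t>0$. This semigroup is measurable, irreducible and strong Feller, and $\mu$ is not a measure. When the limit is not a measure, we have proved uniform convergence of $T(t)f$ on compact sets only for $f$ vanishing at infinity.
\end{rem}

\begin{rem}
Some countability assumption on $\Omega$ is necessary in Theorem~\ref{thm:invariant}. Let $\Omega$ be the Stone space of the Lebesgue measure algebra of the circle, with its canonical strictly positive measure $\mu$. Every $f\in B_b(\Omega)$ agrees $\mu$-almost everywhere with a unique continuous function, which corresponds to an element of $L^\infty$ of the circle. For $t>0$ let $T(t)f$ be the rotation of this element by the angle $t$. Then $\cT$ is positive, contractive and strong Feller, and $\mu$ is invariant. But $\cT$ is periodic and does not converge.
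\end{rem}

\section{Application}
\label{sec:application}

Let $\Omega$ be Polish and let $(X_t)$ be a right continuous Markov process on $\Omega$, possibly killed, whose transition semigroup $(T_0(t))$ is irreducible and strong Feller for all $t>0$. For a potential $q\in B_b(\Omega)$ of arbitrary sign, consider the Feynman--Kac semigroup
\[
(T(t)f)(x)\coloneqq\mathds{E}_x\Bigl[\exp\Bigl(\int_0^tq(X_s)\dx s\Bigr)f(X_t)\Bigr],
\]
where $f$ is taken to be zero after the killing time. It is given by kernels, and it is measurable by Fubini's theorem. It is irreducible because $T(t)\ge e^{-t\Vert q\Vert}T_0(t)$. It is strong Feller because $\Vert T(s)-T_0(s)\Vert\le e^{s\Vert q\Vert}-1$, so that $T(t)f$ is the uniform limit of the continuous functions $T_0(s)T(t-s)f$ as $s\to0$. In general it is not contractive.

Assume that $\sup_t\Vert T(t)\one\Vert_\infty<\infty$, and that
\[
\limsup_{t\to\infty}(T(t)\one_K)(x)>0
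\]
for one point $x$ and one compact set $K$. Then assertion (i) of Theorem~\ref{thm:main} fails. Hence there are an invariant probability measure $\mu$ of full support and an everywhere positive fixed point $h\in C_b(\Omega)$ such that
\[
\lim_{t\to\infty}\ \sup_{y\in C}\ \sup_{|f|\le1}\Bigl|(T(t)f)(y)-h(y)\int_\Omega f\dx\mu\Bigr|=0
\]
for every compact $C\subset\Omega$. No Lyapunov function, symmetry or tightness estimate is needed. If there is no such pair $(x,K)$, then $T(t)f\to0$ uniformly on compact sets for every $f$ vanishing at infinity, by Corollary~\ref{cor:convergence}.

\end{document}
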